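\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{example}{Example}[section]

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SG}{{\mathfrak S}}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Hf}{Hf}
\DeclareMathOperator{\per}{per}

\title{Pfaffian Identities in Shuffle Algebras,\\ One Word at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Luque and Thibon showed that de Bruijn's integral formulas come from
identities for Pfaffians in shuffle algebras. We prove their main identity,
for arbitrary letters and over any commutative ring, by reading off the
coefficient of each word. The proof consists of the definitions and one
transposition, and involves neither Grassmann variables nor induction.
The same expansion gives their hafnian, hyperpfaffian and hyperhafnian
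formulas, and an extension to blocks of indices of arbitrary lengths.
\end{abstract}

\section{Introduction}

Let $A$ be an alphabet and $R$ a commutative ring. The shuffle product
$u_1\sh\cdots\sh u_n$ of words over $A$ is the sum of all the ways of merging
them into one word, the letters of each $u_r$ being kept in their order.
For instance,
$$
ab\sh c=abc+acb+cab\,.
$$
This product turns the module $R\langle A\rangle$ spanned by the words into a
commutative ring. Pfaffians and hafnians computed in this ring will be written
$\Pf_{\sh}$ and $\Hf_{\sh}$.

Suppose that an integrable function $f_x$ on a fixed real interval is attached
to each letter $x$. Define a linear form on $\Z\langle A\rangle$ by
\begin{equation}\label{form}
\langle x_1\cdots x_m\rangle=
\int_{t_1<\cdots<t_m}f_{x_1}(t_1)\cdots f_{x_m}(t_m)\,dt_1\cdots dt_m\,.
\end{equation}
In a product of two such integrals, we can split the domain according to the
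relative order of all the variables, ties having measure zero. The result is
Chen's lemma \cite{Ch,Ree},
\begin{equation}\label{chen}
\langle u\rangle\langle v\rangle=\langle u\sh v\rangle\,,
\end{equation}
which converts every shuffle identity into an identity between integrals.

In \cite{LT}, Luque and Thibon explain in this way the integral formulas of
de Bruijn \cite{dB}. Their central result (formula (17) of the arXiv version)
is that for any letters $a_1,\ldots,a_{2n},b_1,\ldots,b_{2n}$, distinct or not,
\begin{equation}\label{main}
\Pf_{\sh}\left(a_ib_j-a_jb_i\right)_{1\le i,j\le 2n}
=\sum_{\sigma\in\SG_{2n}}\epsilon(\sigma)\,
a_{\sigma(1)}b_{\sigma(2)}\cdots a_{\sigma(2n-1)}b_{\sigma(2n)}\,,
\end{equation}
where $\epsilon$ is the sign. They also give companion identities, in which the
entries are combinations of single letters, and which extend to hafnians and
hyperpfaffians. These are (\ref{pfc}), (\ref{hfc}), (\ref{hypc}) and
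(\ref{hypint}) below.

The proof of (\ref{main}) in \cite{LT} takes place in a Grassmann algebra with
coefficients in the shuffle algebra. One establishes a rule for shuffling a
further pair $a_ib_j$ into a word, iterates it to identify a generating series
with a Gaussian exponential, and extracts a coefficient by the fermionic Wick
formula. For $a_i=b_i$, Colmenarejo, Diehl and Sorea \cite{CDS} have found
another proof, which computes the square of the Pfaffian by means of
half-shuffles and representation theory. On the analytic side, de Bruijn
writes the sign of the ordering of the variables as
$\Pf({\rm sgn}(t_j-t_i))$, and Mehta \cite{Me} integrates over alternate
variables. These two methods yield identities between integrals, and a linear
independence argument is then needed to return to words.

We shall instead ask for the coefficient of a given word on the left of
(\ref{main}). It is a signed count of the ways of pairing each $a$ with a later
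$b$, and this count is immediate. The cancellation which occurs in it is not
new. The insertion rule of \cite{LT} also discards terms symmetric in two
indices, and sign-reversing involutions are a usual tool for Pfaffians
\cite{St}. Closest to our argument is Lemma 1 of Forrester and Rains \cite{FR},
where the indicator function of two interlacing sequences is identified with a
determinant of zeros and ones, by distinguishing the same two cases as below.
Our observation is that this cancellation, applied once to the expanded
Pfaffian, is the entire proof of (\ref{main}). The auxiliary algebra, the
generating series, the iteration and the Wick formula can all be dropped.

The complete proof is in Section \ref{sec:main}. The rest of the note treats
the companion identities and some consequences, and no result of the papers
cited is assumed anywhere.

\section{Pfaffians and hafnians of words}

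\subsection{The main identity}\label{sec:main}

By a {\it matching} we mean a set $\mu=\{(i_1,j_1),\ldots,(i_n,j_n)\}$ of
{\it ordered} pairs in which each of $1,\ldots,2n$ appears once. Its sign
$\epsilon(\mu)$ is that of the permutation $i_1j_1\cdots i_nj_n$, and does not
depend on the order in which the pairs are listed. By definition, $\Pf(Q)$ is
the sum of $\epsilon(\mu)\prod_{(i,j)\in\mu}Q_{ij}$ over the matchings whose
pairs are all increasing. Reversing a pair changes the sign, so that on
multiplying out we get, for any matrix $F$ over a commutative ring,
\begin{equation}\label{expand}
\Pf\left(F_{ij}-F_{ji}\right)
=\sum_{\mu}\epsilon(\mu)\prod_{(i,j)\in\mu}F_{ij}\,,
\end{equation}
the sum being now over all matchings.

To prove (\ref{main}), we may take $R=\Z$ and the $4n$ letters distinct, since
substituting letters for letters respects shuffles. Put $F_{ij}=a_ib_j$ in
(\ref{expand}). A word $w$ arising on the right has $n$ letters $a$ and $n$
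letters $b$, uses each subscript once, and ends with a $b$. Its coefficient is
the sum of $\epsilon(\mu)$ over the matchings which {\it fit} $w$, meaning that
$a_i$ occurs before $b_j$ in $w$ for every $(i,j)\in\mu$.

Suppose that $w$ has two adjacent letters $a_i$ and $a_{i'}$. The same letters
$b$ lie to the right of both. Exchanging $i$ and $i'$ in $\mu$ is therefore a
sign-reversing involution on the matchings which fit $w$, and the coefficient
is $0$.

Otherwise each $a$ is immediately followed by a $b$, so that
$$
w=a_{\sigma(1)}b_{\sigma(2)}\cdots a_{\sigma(2n-1)}b_{\sigma(2n)}
$$
for a permutation $\sigma$. Every word of this form is fitted by exactly one
matching: the first $b$ must be paired with the first $a$, hence the second $b$
with the second $a$, and so on. This matching has sign $\epsilon(\sigma)$, and
(\ref{main}) is proved.\hfill$\square$

{\footnotesize
\begin{example}{\rm
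For $n=2$ there are $12$ matchings, each contributing $6$ words. The $24$ words
of shape $abab$ arise once each. The $24$ words of shape $aabb$ arise twice
each, with opposite signs. Thus $a_1a_2b_3b_4$ comes from $\{(1,3),(2,4)\}$, of
sign $-1$, and from $\{(2,3),(1,4)\}$, of sign $+1$.}
\end{example}
}

\subsection{Companion identities}

Now let $F_{ij}=c_{ij}$ be a single letter. The shuffle product of $n$ letters
is the sum of their $n!$ orderings, and a matching together with an ordering of
its pairs is just a permutation. Hence (\ref{expand}) reads
\begin{equation}\label{pfc}
\Pf_{\sh}\left(c_{ij}-c_{ji}\right)
=\sum_{\sigma\in\SG_{2n}}\epsilon(\sigma)\,
c_{\sigma(1)\sigma(2)}\cdots c_{\sigma(2n-1)\sigma(2n)}\,.
\end{equation}
The hafnian of a symmetric matrix is defined like the Pfaffian, without the
signs; it does not involve the diagonal. As no cancellation was used for
(\ref{pfc}), the same argument gives
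\begin{equation}\label{hfc}
\Hf_{\sh}\left(c_{ij}+c_{ji}\right)
=\sum_{\sigma\in\SG_{2n}}
c_{\sigma(1)\sigma(2)}\cdots c_{\sigma(2n-1)\sigma(2n)}\,.
\end{equation}

The analogue of (\ref{main}) in odd order is
\begin{multline}\label{odd}
\sum_{p=1}^{2n+1}(-1)^{p+1}\,a_p\sh
\Pf_{\sh}\left(a_ib_j-a_jb_i\right)_{i,j\in\{1,\ldots,2n+1\}\setminus\{p\}}\\
=\sum_{\sigma\in\SG_{2n+1}}\epsilon(\sigma)\,
a_{\sigma(1)}b_{\sigma(2)}\cdots b_{\sigma(2n)}a_{\sigma(2n+1)}\,.
\end{multline}
To see this, write (\ref{main}) in order $2n+2$ with distinct letters, keep the
words ending with $b_{2n+2}$, and erase that letter. In (\ref{expand}), a pair
$(p,2n+2)$ then leaves the factor $a_p$. Listed last, this pair accounts for
$2n+1-p$ inversions, whence the sign.

\subsection{The de Bruijn formulas}

Attach functions $\phi_i$ and $\psi_i$ to the letters $a_i$ and $b_i$. By
(\ref{chen}), the form (\ref{form}) sends a shuffle Pfaffian to the Pfaffian of
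the images of its entries. So (\ref{main}) becomes
\begin{multline}\label{db1}
\int_{t_1<\cdots<t_{2n}}
\det\left[\phi_i(t_1),\psi_i(t_2),\ldots,
\phi_i(t_{2n-1}),\psi_i(t_{2n})\right]dt_1\cdots dt_{2n}\\
=\Pf\left(\int_{s<t}
\left[\phi_i(s)\psi_j(t)-\phi_j(s)\psi_i(t)\right]ds\,dt\right),
\end{multline}
where the matrix on the left is described by its $i$th row. This is the formula
of \cite{LT} for two families of functions. The case $\psi_i=\phi_i$ is
de Bruijn's first formula, whose version in odd order comes likewise from
(\ref{odd}).

Attaching to $c_{ij}$ the product $\phi_i\psi_j$, supposed integrable, we obtain
from (\ref{pfc}) his second formula,
\begin{multline}\label{db2}
\int_{t_1<\cdots<t_{n}}
\det\left[\phi_i(t_1),\psi_i(t_1),\ldots,
\phi_i(t_{n}),\psi_i(t_{n})\right]dt_1\cdots dt_{n}\\
=\Pf\left(\int\left[\phi_i(t)\psi_j(t)-\phi_j(t)\psi_i(t)\right]dt\right).
\end{multline}
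By (\ref{hfc}), it remains true with $\per$, $\Hf$ and $+$ in place of $\det$,
$\Pf$ and $-$.

\section{Examples}

\subsection{A shuffle determinant}

In (\ref{main}) with distinct letters, keep only the words in the letters
$x_r=a_{2r-1}$ and $y_r=b_{2r}$. The matchings which contribute are the sets
$\{(2r-1,2\pi(r))\mid 1\le r\le n\}$ with $\pi\in\SG_n$, of sign
$\epsilon(\pi)$. Therefore
\begin{equation}
{\det}_{\sh}\left(x_ry_s\right)_{1\le r,s\le n}
=\sum_{\alpha,\beta\in\SG_n}\epsilon(\alpha)\epsilon(\beta)\,
x_{\alpha(1)}y_{\beta(1)}\cdots x_{\alpha(n)}y_{\beta(n)}\,.
\end{equation}
For $x_r=y_r$, this is the first of the two equalities in the main theorem of
\cite{CDS}.

\subsection{Sums of minors}

Let $T$ be a real $2n\times N$ matrix, and in (\ref{db1}) let $\phi_i=\psi_i$ be
the function on $(0,N)$ equal to $T_{ip}$ on $(p-1,p)$. On both sides, the
integrand vanishes when two variables lie in the same one of these intervals.
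We are left with Okada's formula \cite{Ok},
\begin{equation}
\sum_{p_1<\cdots<p_{2n}}\det\left(T_{ip_j}\right)
=\Pf\left(\sum_{p<q}\left(T_{ip}T_{jq}-T_{jp}T_{iq}\right)\right).
\end{equation}
The choice $T_{ip}=z_p^{m_i}$ gives the Pfaffian found in
\cite[Section 4.2]{LT} for the antisymmetrization of the monomial
quasi-symmetric function $M_{m_1,\ldots,m_{2n}}(z_1,\ldots,z_N)$.

\section{Generalizations}

\subsection{Hyperpfaffians and hyperhafnians}

Let $k$ be even. A {\it $k$-matching} is a set $\mu$ of $n$ ordered $k$-tuples
in which each of $1,\ldots,kn$ appears once. Its sign is that of the
concatenation of its tuples, taken in any order. The hyperpfaffian
$\Pf^{[k]}(Q)$ of an alternating tensor \cite{Ba,LT} is the sum of
$\epsilon(\mu)\prod_{K\in\mu}Q_K$ over the $k$-matchings whose tuples are
increasing. The hyperhafnian $\Hf^{[k]}$ of a symmetric tensor is the same sum
without signs.

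For an arbitrary tensor $F$ of order $k$, let
$$
({\cal A}F)_{i_1\cdots i_k}
=\sum_{\tau\in\SG_k}\epsilon(\tau)F_{i_{\tau(1)}\cdots i_{\tau(k)}}\,.
$$
Rearranging one tuple by $\tau$ multiplies $\epsilon(\mu)$ by $\epsilon(\tau)$.
Multiplying out as in (\ref{expand}), we thus get a sum over all $k$-matchings,
\begin{equation}\label{hypexpand}
\Pf^{[k]}({\cal A}F)=\sum_\mu\epsilon(\mu)\prod_{K\in\mu}F_K\,.
\end{equation}
If the $F_K=c_K$ are letters, each shuffle product lists the $n!$ orderings of
the tuples of $\mu$, and every permutation is obtained once. Hence
\begin{equation}\label{hypc}
\Pf^{[k]}_{\sh}({\cal A}c)=\sum_{\sigma\in\SG_{kn}}\epsilon(\sigma)\,
c_{\sigma(1)\cdots\sigma(k)}\cdots c_{\sigma(kn-k+1)\cdots\sigma(kn)}\,.
\end{equation}
Take functions $\phi_{ri}$ ($1\le r\le k$, $1\le i\le kn$), and attach to
$c_{i_1\cdots i_k}$ the product $\phi_{1i_1}\cdots\phi_{ki_k}$, supposed
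integrable. Then (\ref{chen}) and (\ref{hypc}) give the generalized de Bruijn
formula of \cite[Section 5.5]{LT},
\begin{multline}\label{hypint}
\int_{t_1<\cdots<t_n}
\det\left[\phi_{1i}(t_1),\ldots,\phi_{ki}(t_1),\ldots,
\phi_{1i}(t_n),\ldots,\phi_{ki}(t_n)\right]dt_1\cdots dt_n\\
=\Pf^{[k]}\left(\int\det\left(\phi_{ri_s}(t)\right)_{1\le r,s\le k}dt
\right)_{1\le i_1,\ldots,i_k\le kn}.
\end{multline}
Here again nothing cancels. Omitting all signs, we obtain the versions of
(\ref{hypc}) and (\ref{hypint}) for hyperhafnians and permanents.

\subsection{Blocks of arbitrary lengths}

In \cite{Si}, Sinclair gives a hyperpfaffian formula for integrals of confluent
Vandermonde determinants in which each variable occupies an odd number of
columns. Wolff and Wells \cite{WW} allow groups of columns of several sizes and
of both parities. The argument of Section \ref{sec:main} also covers words
with such a structure.

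Fix $N$, and call {\it block} a nonempty sequence of distinct elements of
$\{1,\ldots,N\}$. Take two letters $a_I,b_I$ for each block $I$ of odd length,
and one letter $c_K$ for each block $K$ of even length. A word $w$ is
{\it complete} if its subscripts, read from left to right, form a permutation
of $1,\ldots,N$. We write $\epsilon(w)$ for the sign of this permutation.

Let $\mu=\{u_1,\ldots,u_m\}$ run over the sets, of any size, of words of the
form $a_Ib_J$ or $c_K$ such that $u_1\cdots u_m$ is complete. Each $u_r$ carries
an even number of indices, so $\epsilon(\mu)=\epsilon(u_1\cdots u_m)$ is well
defined. Then
\begin{equation}\label{blocks}
\sum_\mu\epsilon(\mu)\,u_1\sh\cdots\sh u_m=\sum_w\epsilon(w)\,w\,,
\end{equation}
where $w$ runs over the complete words which have the shape $abab\cdots ab$
(possibly empty) once the letters $c$ are erased.

Indeed, the sets $\mu$ which produce a given complete word $w$ correspond to the
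bijections pairing each $a$ of $w$ with a later $b$. Suppose that two letters
$a_I$ and $a_{I'}$ become adjacent when the letters $c$ are erased. Exchanging
their partners is an involution on these bijections. It reverses the sign,
because two blocks $I$ and $I'$ separated by $l$ indices are exchanged by
$|I||I'|+l(|I|+|I'|)$ transpositions, an odd number. If there are no two such
letters, a bijection exists exactly when $w$ has the stated shape, and it is
then unique. In that case $w$ is obtained from a concatenation of the $u_r$ by
moving letters $c$, whose blocks have even length. Hence
$\epsilon(\mu)=\epsilon(w)$, which proves (\ref{blocks}).

{\footnotesize
\begin{example}{\rm
Keeping only the blocks of length $1$ in (\ref{blocks}) gives (\ref{main}), and
keeping only those of a given even length $k$ gives (\ref{hypc}). Now let $p$
and $q$ be odd, $k=p+q$ and $N=kn$, and keep only the $a_I$ with $|I|=p$ and the
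$b_J$ with $|J|=q$. Setting
$F_{i_1\cdots i_k}=a_{i_1\cdots i_p}b_{i_{p+1}\cdots i_k}$, we get from
(\ref{hypexpand})
$$
\Pf^{[k]}_{\sh}({\cal A}F)
=\sum_{\sigma\in\SG_{kn}}\epsilon(\sigma)\,a_{I_1}b_{J_1}\cdots a_{I_n}b_{J_n}\,,
$$
where $I_1J_1\cdots I_nJ_n$ is the sequence $\sigma(1)\cdots\sigma(kn)$ cut into
blocks of lengths $p,q,\ldots,p,q$.}
\end{example}
}

\end{document}
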